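\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\TE}{\widetilde{E}}
\newcommand{\TF}{\widetilde{F}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\B}{{\mathbf{B}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CQ}{{\mathcal{Q}}}
\newcommand{\g}{{\mathbf{g}}}
\newcommand{\ii}{{\mathbf{i}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent {\bf Proof:} }
\newcommand{\epf}{~$\square$\medskip}

\begin{document}
\begin{center}
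Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE The regions of linearity of Lusztig's piecewise-linear function in all finite types}

\vspace*{8mm}
{\bf Abstract} \\[2mm]
\parbox[t]{4.9in}{
We determine all the regions of linearity of Lusztig's piecewise-linear
function, for every simple Lie algebra. They correspond to the faces of a single
explicit polyhedral cone, and their adjacency graph is the Hasse diagram of its
face lattice. The proof rests on a parametrization of the canonical basis which
needs no reduced expression and is valid for every symmetric Kac--Moody algebra:
the basis is in bijection with the integer points of a convex cone at which a
certain quadratic form vanishes. As an application, we show that every Lusztig
cone, in every finite type, gives a simplicial region of linearity.

\medskip
\noindent {\bf Keywords:} quantum group, canonical basis, piecewise-linear
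combinatorics, preprojective algebra, socle series, Lusztig cone.}
\end{center}

\section{Introduction}

Let $\g$ be a simple complex Lie algebra of rank $n\geq 2$, and let $\B$ be the
canonical basis, due to Lusztig~\cite{L90} and Kashiwara~\cite{K91}, of the
negative part of its quantized enveloping algebra. Write $k$ for the length of
the longest element $w_0$ of the Weyl group. A reduced expression $\ii$ for $w_0$
labels $\B$ in two ways, by Lusztig's bijection $\varphi_\ii:\B\to\N^k$ and by
the string parametrization $\psi_\ii:\B\to Y_\ii\subseteq\N^k$.

The Dynkin diagram singles out two reduced expressions. Divide its vertex set $I$
into sets $I_+$ and $I_-$ of pairwise non-adjacent vertices, and put $I_m=I_+$ for
$m$ odd and $I_m=I_-$ for $m$ even. Let $h$ be the Coxeter number. Then $\kk$ lists
the elements of $I_1,I_2,\ldots,I_h$ in turn, and $\kk'$ lists those of
$I_2,I_3,\ldots,I_{h+1}$. \emph{Lusztig's piecewise-linear function} is
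$R=\varphi_{\kk'}\varphi_\kk^{-1}$, extended to $\R^k$.

In Lusztig's calculations in low rank, the shape of a canonical basis element is
closely tied to the region of linearity of $R$ containing its parameter. This
raised the problem of finding the regions. It was studied by Carter~\cite{C} and
by Carter and Marsh~\cite{CM}, and Marsh~\cite{M} records that the answer was known
in types $A_1$--$A_5$, $B_2$, $C_3$, $D_4$ and $G_2$. Berenstein, Fomin and
Zelevinsky~\cite{BFZ,BZ} expressed the coordinates of $R$ through minima of linear
forms, but their formulae do not say which of these forms can be minimal
simultaneously. For type $A$, Carter and Marsh conjectured that the
\emph{simplicial} regions are those coming from the cones $C_\ii$ of
Lusztig~\cite{L93}; see~\cite[Conjecture 1.1]{M}. Related results on these cones
were obtained by Marsh and Reineke~\cite{MR} and by Caldero, Marsh and
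Morier-Genoud~\cite{CMM}. We know of no earlier description, even a conjectural
one, of the set of all regions.

In this paper we solve the problem in every type. Write the Cartan matrix as
$2-A$, so that $\alpha_j(\alpha_i^\vee)=2\delta_{ij}-A_{ij}$. For $x,y\in\R^I$ put
$x\cdot y=\sum_i\frac12(\alpha_i,\alpha_i)x(i)y(i)$, the short roots having squared
length $2$. For finitely supported sequences $d=(d_1,d_2,\ldots)$ and $u$ in
$\R^I$, with the convention $d_0=u_0=0$, put
\begin{equation}\label{eq:form}
(\Delta d)_l=Ad_l-d_{l-1}-d_{l+1},\qquad
\form{u}{d}=\sum_{l\geq1}u_l\cdot(\Delta d)_l .
\end{equation}
This bilinear form is symmetric. We shall define a polyhedral cone
$K=K^+\times K^-$ of sequences, in which $K^+$ and $K^-$ have dimension $k-n$ and
are dual to each other under the form. In the simply-laced case $K$ has spanning
vectors indexed by elements of the crystals of the fundamental representations,
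and produced by a simple rule. In type $A$ they are Young diagrams. The other types
are obtained by folding.

We write a vector $c$ of $\kk$-parameters as $(c_1,\ldots,c_h)$, with $c_m\in\R^I$
supported on $I_m$, and a vector $c'$ of $\kk'$-parameters as
$(c'_1,\ldots,c'_h)$, with $c'_m$ supported on $I_{m+1}$. The pair $(c,c')$ is then
recorded by the vectors $f_m=c_m+c'_m$.

\begin{theorem}\label{main}
Let $\g$ be of any finite type. \\
(a) We have $c'=R(c)$ if and only if there is $d\in K$, necessarily unique, with
$$\form{d}{d}=0\quad\mbox{and}\quad f_m-f_{m+1}=(\Delta d)_m\quad(1\leq m\leq h-1).$$
(b) There is a bijection $F\mapsto X_F$ from the faces of $K^+$ to the regions of
linearity of $R$. If $F^\perp$ is the face of $K^-$ orthogonal to $F$, then $X_F$
consists of those $c$ for which $d\in F\times F^\perp$, and it is linearly
isomorphic to $F\times F^\perp\times\R^n$. \\
(c) Two regions $X_F$ and $X_{F'}$ share a wall if and only if one of $F,F'$ is a
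facet of the other.
\end{theorem}

The sequence $d$ has a meaning of its own. A canonical basis element corresponds
to an irreducible component of a variety of modules over the preprojective algebra,
and we attach to it the dimension vectors of the socle layers of a general module
in this component. We prove that, for every symmetric Kac--Moody algebra, this
gives a bijection from $\B$ onto the set of integer points $d$ of a convex cone
satisfying the single equation $\form{d}{d}=0$ (Theorems~\ref{quadric}
and~\ref{saturated}). No reduced expression or orientation is chosen. The string
parametrizations for $\kk$ and $\kk'$ are both \emph{linear} functions of $d$, so
all of the nonlinearity of $R$ comes from this equation.

In the last section we locate the Lusztig cones among the regions. We show in
every finite type that $\varphi_\kk\psi_\ii^{-1}(C_\ii)$ is the set of points of
$\N^k$ in a simplicial region of linearity. In type $A$ this is the first assertion
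of the conjecture of Carter and Marsh. Its other assertions are not treated here;
they do not extend to types $B_2$ and $G_2$.

Some of our ideas have antecedents. Module varieties were stratified by Loewy
layers by Babson, Huisgen-Zimmermann and Thomas~\cite{BHT}. Our dimension count
adapts that of~\cite[\S12]{L91}, removing the whole socle instead of its part at
one vertex. Baumann, Dunlap, Kamnitzer and Tingley~\cite{BDKT} describe rank two
affine MV polytopes by pairs of inequalities, one of which must be an equality;
Theorem~\ref{main}(a) has this shape in rank two. The cones $F\times F^\perp$ are
familiar from Moreau's decomposition of a Euclidean space~\cite{Mo}.

\section{Parametrizations of the canonical basis}

In this section $\g$ may be any symmetrizable Kac--Moody algebra, except where
$w_0$ is involved. We identify $\B$ with the crystal $B(\infty)$, with operators
$\TE_i,\TF_i$, and put $\varepsilon_i(b)=\max\{a:\TE_i^ab\neq0\}$.

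\medskip
\noindent {\bf Lusztig's approach} \\
Let $\g$ be of finite type. The bijection $\varphi_\ii$ is defined by the basis of
PBW-type attached to $\ii$, normalized so that the first coordinate of
$\varphi_\ii(b)$ is $\varepsilon_{i_1}(b)$. In the simply-laced case, $R$ is a
composite of transpositions of coordinates and of maps
$$(p,q,r)\mapsto(q+r-\min(p,r),\ \min(p,r),\ p+q-\min(p,r)),$$
one for each braid move $(i,j,i)\to(j,i,j)$; see~\cite[\S2]{L90}. So $R$ extends to
a piecewise-linear homeomorphism of $\R^k$ satisfying
\begin{equation}\label{eq:extend}
R(tc)=tR(c)\quad(t>0),\qquad R(c+\lambda_\kk)=R(c)+\lambda_{\kk'}\quad(\lambda\in\R^I),
\end{equation}
where $\lambda_\ii=(\lambda(i_1),\ldots,\lambda(i_k))$. There is at most one
continuous extension satisfying~(\ref{eq:extend}), and in the other types it will
be provided by Lemma~\ref{fold}. A \emph{region of linearity} is the closure of a
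connected component of the open set on which $R$ is locally linear. It is
\emph{simplicial} if it is the product of a vector space and a simplicial cone.

\medskip
\noindent {\bf Kashiwara's approach} \\
Let $\ii=(i_1,i_2,\ldots)$ be a reduced expression for $w_0$, or a sequence
containing every vertex infinitely often. The string
$\psi_\ii(b)=(a_1,a_2,\ldots)$ is defined by
$a_r=\varepsilon_{i_r}(\TE_{i_{r-1}}^{a_{r-1}}\cdots\TE_{i_1}^{a_1}b)$. It is
finitely supported and $b=\TF_{i_1}^{a_1}\TF_{i_2}^{a_2}\cdots1$. We put
$Y_\ii=\psi_\ii(\B)$. The next fact is well known (compare~\cite{Li}).

\begin{lemma}\label{divide}
If $a$ is an integer sequence and $ma\in Y_\ii$ for some integer $m\geq1$, then
$a\in Y_\ii$.
\end{lemma}

\pf A finitely supported sequence $a$ in $\N$ lies in $Y_\ii$ if and only if
$\varepsilon_{i_r}(\TF_{i_{r+1}}^{a_{r+1}}\TF_{i_{r+2}}^{a_{r+2}}\cdots1)=0$ for all
$r$. By~\cite[\S3]{K96} there is a map $\theta:\B\to\B$ with $\theta(1)=1$,
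$\theta\TF_i=\TF_i^m\theta$ and $\varepsilon_i\theta=m\varepsilon_i$. Hence the
conditions for $a$ and for $ma$ are equivalent.\epf

Suppose that $\g$ has finite type. We identify a weight $\lambda$ with the vector
$(\lambda(\alpha_i^\vee))\in\R^I$. For $\lambda$ dominant, let
$\B(\lambda)\subseteq\B$ be the subset giving a basis of the simple module of
highest weight $\lambda$, and let $\lambda^*=-w_0\lambda$. Each $b$ lies in
$\B(\lambda)$ for all sufficiently dominant $\lambda$. There is a unique bijection
$\eta_\lambda:\B(\lambda)\to\B(\lambda^*)$ which sends the highest element to the
lowest and interchanges the crystal operators $\TE_i$ and $\TF_i$. Its inverse is
$\eta_{\lambda^*}$.

\begin{theorem}\label{MG} (Morier-Genoud~\cite[\S2]{MG}) \\
Let $b\in\B(\lambda)$, $a=\psi_\ii(b)$ and $t=\varphi_\ii(\eta_\lambda b)$. Then
$$t_r=\lambda(i_r)-a_r-\sum_{s>r}(2-A)_{i_ri_s}\,a_s\qquad(1\leq r\leq k).$$
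\end{theorem}

\noindent {\bf The geometric approach} \\
Suppose that $A$ is symmetric, so that it is the adjacency matrix of a graph
$\Gamma$ without loops. We take $\Gamma$ to be connected, and $x\cdot y$ is now the
usual scalar product. Replace each edge by two opposite arrows $\gamma,\bar\gamma$,
with opposite signs $\epsilon(\gamma),\epsilon(\bar\gamma)$. A module for the
preprojective algebra $\Lambda$ is a complex vector space $M=\bigoplus_iM(i)$ with a
map $x_\gamma$ for each arrow, such that
$\sum\epsilon(\gamma)x_\gamma x_{\bar\gamma}=0$ at each vertex $i$, the sum being
over the arrows ending at $i$. All our modules are finite-dimensional and
nilpotent. Let $\Lambda_\nu$ be the variety of module structures on a fixed space
of dimension vector $\nu$, and let $\soc_iM$ be the part of the socle of $M$ at $i$.

\begin{theorem}\label{KS} (Lusztig~\cite[\S12]{L91}, Kashiwara and Saito~\cite[\S5]{KS}) \\
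(a) The variety $\Lambda_\nu$ has pure dimension $\frac12\nu\cdot A\nu$. \\
(b) There is a bijection $b\mapsto Z_b$ from $\B$ to the set of irreducible
components of all the $\Lambda_\nu$ with the following property. For $M$ general in
$Z_b$ we have $\dim\soc_iM=\varepsilon_i(b)$, and $M/\soc_iM$ is general in
$Z_{b'}$, where $b'=\TE_i^{\varepsilon_i(b)}b$.
\end{theorem}

The last clause means that the quotient lies in any prescribed dense open subset
of $Z_{b'}$ stable under change of basis. The references use heads rather than
socles; the two versions are exchanged by duality.

\section{Socle layerings of canonical basis elements}\label{sec:layer}

In this section and the next, $\g$ is any symmetric Kac--Moody algebra.

\begin{definition}\rm
Let $0=\soc^0M\subseteq\soc^1M\subseteq\cdots$ be the socle series of a module $M$.
The \emph{layering} $d(M)$ is the sequence whose $l$th term is the dimension vector
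of $\soc^lM/\soc^{l-1}M$. Let $H$ be the set of layerings of all modules, which is a
semigroup since $d(M\oplus M')=d(M)+d(M')$. Let $\widehat K$ be the convex cone
spanned by $H$. For $b\in\B$, let $d(b)$ be the layering of a general module in
$Z_b$.
\end{definition}

The submodule $\soc^lM$ is the common kernel of the paths of length $l$. So the
modules with layering $d$ form a locally closed subset $\Lambda(d)$ of
$\Lambda_\nu$, where $\nu=\sum_ld_l$.

\begin{prop}\label{codim}
For $d\in H$, the variety $\Lambda(d)$ is irreducible, and its codimension in
$\Lambda_\nu$ is $\frac12\form{d}{d}$.
\end{prop}

\pf We show by induction on the number of layers that $\Lambda(d)$ is irreducible
and that
\begin{equation}\label{eq:dim}
\dim\Lambda(d)=\sum_{l<m}d_l\cdot Ad_m+\sum_ld_l\cdot d_{l+1}.
\end{equation}
This is clear for $d=0$. Put $d'=(d_2,d_3,\ldots)\in H$ and $\nu'=\nu-d_1$. Taking
the socle defines a morphism from $\Lambda(d)$ to a product of Grassmannians of
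dimension $d_1\cdot\nu'$. It is equivariant for the connected group
$\prod_iGL_{\nu(i)}$, which is transitive on the target.

Fix a point $N$ of the target and a complement $M'$ to $N$. A point of the fibre
consists of a structure $x'\in\Lambda(d')$ on $M'$ together with maps
$z_\gamma:M'(j)\to N(i)$, one for each arrow $\gamma:j\to i$. These are subject to
the relations $\sum\epsilon(\gamma)z_\gamma x'_{\bar\gamma}=0$ and to the open
condition that the socle be no larger than $N$. The relation at $i$ says that the
map $(\epsilon(\gamma)z_\gamma)$ vanishes on the image of
$$(x'_{\bar\gamma}):M'(i)\longrightarrow\bigoplus_{\gamma:j\to i}M'(j).$$
The kernel of the displayed map is $\soc_iM'$, which has the constant dimension
$d_2(i)$. Thus the fibre is a nonempty open subset of a vector bundle over
$\Lambda(d')$ of rank $d_1\cdot(A\nu'-\nu'+d_2)$. It follows that $\Lambda(d)$ is
irreducible, of dimension $\dim\Lambda(d')+d_1\cdot A\nu'+d_1\cdot d_2$. This
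proves~(\ref{eq:dim}). Subtracting~(\ref{eq:dim}) from $\frac12\nu\cdot A\nu$ leaves
$\frac12\sum_ld_l\cdot Ad_l-\sum_ld_l\cdot d_{l+1}=\frac12\form{d}{d}$.\epf

\begin{theorem}\label{quadric}
The map $b\mapsto d(b)$ is a bijection from $\B$ onto
$\{d\in H:\form{d}{d}=0\}$.
\end{theorem}

\pf The variety $\Lambda_\nu$ is equidimensional, and is the disjoint union of
finitely many irreducible locally closed sets $\Lambda(d)$. So taking closures is a
bijection from those of codimension zero to the irreducible components.\epf

A module $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. The following consequence will be
used in Section~\ref{sec:cones}.

\begin{cor}\label{rigid}
For every module $M$ we have $0\leq\form{d(M)}{d(M)}\leq\dim\Ext^1(M,M)$. The
layerings of pairwise non-isomorphic indecomposable summands of a rigid module are
pairwise orthogonal and linearly independent.
\end{cor}

\pf By~\cite[Lemma 1]{CB}, $\dim\Ext^1(M,M)=2\dim\Hom(M,M)-\nu\cdot(2-A)\nu$. Hence
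the orbit of $M$ has codimension $\frac12\dim\Ext^1(M,M)$. It is contained in
$\Lambda(d(M))$, which gives the inequalities and therefore the orthogonality. The
orbit of a rigid module is dense in $\Lambda(d(M))$, so two rigid modules with the
same layering are isomorphic. An integer relation between the layerings of the
summands would thus contradict the Krull--Schmidt theorem.\epf

We next find generators for $H$. In a \emph{graded} module $M=\bigoplus_lM_l$ the
arrows are required to send $M_l$ to $M_{l-1}$. For $j\in I$, let $H_j$ be the set
of $d\in H$ whose first term is the unit vector $e_j$.

\begin{lemma}\label{graded}
The elements of $H$ are precisely the graded dimension vectors of graded modules
whose socle lies in degree $1$. The semigroup $H$ is generated by the sets $H_j$.
\end{lemma}

\pf If a graded module has its socle in degree $1$, then
$\soc^lM=M_1\oplus\cdots\oplus M_l$. Conversely, the relations of $\Lambda$ are
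homogeneous, so for any $M$ the space $\bigoplus_l\soc^lM/\soc^{l-1}M$ is a graded
module, and its socle lies in degree $1$.

Now let $M\neq0$ be graded with socle in degree $1$. Choose a nonzero linear form on
some $M_1(j)$, extend it by zero, and let $M'$ be the largest submodule on which it
vanishes. Then $M'$ is graded with socle in degree $1$, and $M/M'$ has a
one-dimensional socle, at $j$ and in degree $1$. So $d(M)=d(M')+d(M/M')$ with
$d(M/M')\in H_j$, and we conclude by induction.\epf

\section{A reparametrization}

Suppose that $\Gamma$ is bipartite, with parts $I_+$ and $I_-$, and define $I_m$ as
in the introduction. Let $\kk$ list $I_1,I_2,\ldots$ and let $\kk'$ list
$I_2,I_3,\ldots\,$. In finite type the strings vanish after $h$ blocks, so this
agrees with our earlier notation. We write strings in blocks, as sequences in
$\R^I$.

Every sequence is uniquely a sum $d=x+y$ with $x_l$ supported on $I_l$ and $y_l$
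supported on $I_{l+1}$. We say that $x$ has \emph{sign} $+$ and $y$ has sign $-$. A
graded module splits into two summands in the same way. By Lemma~\ref{graded} we
therefore have $H=H^+\times H^-$, where $H^\pm$ is generated by the $H_j$ with
$j\in I_\pm$. In particular, a module with socle supported on $I_\pm$ has its
layering in $H^\pm$. The operator $\Delta$ reverses signs, so sequences of the same
sign are orthogonal and $\form{d}{d}=2\form{x}{y}$.

\begin{prop}\label{strings}
Let $b\in\B$ and $d=d(b)=x+y$. Then $a=\psi_\kk(b)$ and $a'=\psi_{\kk'}(b)$ are
given by
$$a_m=(d_m+d_{m-1})|_{I_m}=x_m+y_{m-1},\qquad
a'_m=(d_m+d_{m-1})|_{I_{m+1}}=y_m+x_{m-1}.$$
\end{prop}

\pf Let $M$ be general in $Z_b$. Put $N_0=0$, and let $N_m/N_{m-1}$ be the part of
the socle of $M/N_{m-1}$ supported on $I_m$. No two vertices of $I_m$ are adjacent,
so by Theorem~\ref{KS} the dimension vector of $N_m/N_{m-1}$ is $a_m$.

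We claim that $N_m$ agrees with $\soc^mM$ on $I_m$ and with $\soc^{m-1}M$ on
$I_{m+1}$. This holds for $m=1$. Assume it for $m$. On $I_m$ the module $N_{m+1}$
agrees with $N_m$. A vector supported on $I_{m+1}$ lies in $N_{m+1}$ if and only if
every arrow sends it into $N_m$. Its images are supported on $I_m$, so this says
that they lie in $\soc^mM$, that is, that the vector lies in $\soc^{m+1}M$. This
proves the claim, and with it the formula for $a$. The proof for $a'$ is the
same.\epf

Together with Theorem~\ref{quadric}, this describes the graph of
$\psi_{\kk'}\psi_\kk^{-1}$: it is a linear image of the set of pairs
$(x,y)\in H^+\times H^-$ with $\form{x}{y}=0$. It also allows us to remove the
reference to modules from the image in Theorem~\ref{quadric}.

\begin{theorem}\label{saturated}
For every graph $\Gamma$, bipartite or not, $H$ is the set of integer points of
$\widehat K$. Thus $b\mapsto d(b)$ is a bijection from $\B$ onto the set of integer
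points of $\widehat K$ satisfying $\form{d}{d}=0$.
\end{theorem}

\pf An integer point of $\widehat K$ has a positive multiple in $H$. So we must show
that, for $d$ integral, $md\in H$ implies $d\in H$.

Suppose first that $\Gamma$ is bipartite. We claim that a sequence $x$ of sign $+$
lies in $H^+$ if and only if $(0,x_1,x_2,\ldots)\in Y_{\kk'}$. If $x\in H^+$, then
$\form{x}{x}=0$, so $x=d(b)$ for some $b$, and
$\psi_{\kk'}(b)=(0,x_1,x_2,\ldots)$. Conversely, if $b$ has this string, then the
socle of a general module in $Z_b$ is supported on $I_+$. Hence $d(b)\in H^+$, and
$d(b)=x$ by Proposition~\ref{strings}. The assertion for $H^+$ now follows from
Lemma~\ref{divide}, and that for $H^-$ by symmetry.

Otherwise, let $\widetilde\Gamma$ be the double cover with parts $I\times\{+\}$ and
$I\times\{-\}$, in which $(i,+)$ and $(j,-)$ are joined by $A_{ij}$ edges. Graded
modules for $\Gamma$ are the same as graded modules of sign $+$ for
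$\widetilde\Gamma$. So Lemma~\ref{graded} identifies $H(\Gamma)$ with
$H^+(\widetilde\Gamma)$, and the first case applies.\epf

\noindent {\bf Remark:} The spanning vectors of $\widehat K$ can be listed as
follows. By the proof just given, we may assume that $\Gamma$ is bipartite and
$j\in I_+$. Given $u\in H_j$ and $i\in I$, find the least $l\geq0$ with $i\in I_l$
for which
$$u_l(i)+\sum_{m>l}((2-A)u_m)(i)$$
is maximal among such indices. If $l\geq2$, add $1$ to $u_l(i)$. Then $H_j$ consists
of the sequences obtained from $(e_j,0,0,\ldots)$ by repeating this step.

Indeed, $H_j\cup\{0\}$ is the set of layerings of those $b$ with
$\varepsilon_i(b)\leq\delta_{ij}$ for all $i$. Kashiwara's involution identifies
these elements with the crystal of the $j$th fundamental representation. The step
above is the usual rule for its lowering operators in the coordinates
$\psi_{\kk'}(b)=(0,u_1,u_2,\ldots)$; see~\cite{K93} and~\cite[\S2]{NZ}. It is a form
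of Nakajima's monomial realization~\cite{N}.

\section{The cone of layerings and its dual}

In this section $\Gamma$ is a simply-laced Dynkin diagram. We use the following
standard facts (see~\cite{BBK}), which hold for both left and right modules. The
algebra $\Lambda$ is self-injective. Its indecomposable projective module $P_i$ is
graded by path length, and has a simple socle, which is its part of length $h-2$.
If $S_i$ is the simple head of $P_i$, the arrows and relations give an exact
sequence
\begin{equation}\label{eq:res}
0\to\soc P_i\to P_i\to\bigoplus_jP_j^{A_{ij}}\to P_i\to S_i\to0 .
\end{equation}

A vector in $M(i)$ not killed by all paths of length $h-2$ generates a copy of
$P_i$, which is a direct summand. So a module without projective summands has at
most $h-2$ layers. The layering $p$ of a projective module has at most $h-1$ nonzero
terms, and counting dimensions in~(\ref{eq:res}) gives
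\begin{equation}\label{eq:proj}
(\Delta p)_l=0\qquad(1\leq l\leq h-1).
\end{equation}

\begin{definition}\rm
Let $V$ be the space of sequences with $d_l=0$ for $l>h-2$, and let
$K=\widehat K\cap V$. Write $V=V^+\times V^-$ and $K=K^+\times K^-$ according to
sign.
\end{definition}

Thus $K^\pm$ is spanned by the finite sets $H_j$, $j\in I_\pm$, with the layering of
the projective module omitted from each. Every element of $H$ is uniquely of the
form $d+p$, where $d\in H\cap V$ and $p$ is the layering of a projective module.

By the proof of Theorem~\ref{saturated}, the next result amounts to a list of
inequalities for a face of a string cone. Such inequalities are known in several
forms~\cite{Li,NZ,BZ}. They have been related to crystal operators by
Zelikson~\cite{Z} and by Genz, Koshevoy and Schumann~\cite{GKS}, and to monomial
crystals by Kanakubo~\cite{Ka}. We need them in terms of the form~(\ref{eq:form}),
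and give a direct proof. It uses the following special case
of~\cite[Theorem 3.6]{F}.

\begin{theorem}\label{Fei} (Fei) \\
Let $P',P''$ be projective modules without a common summand over a
finite-dimensional basic $\C$-algebra, and let $Q$ be any module. Suppose that
$\dim\Hom(P',U)\leq\dim\Hom(P'',U)$ for all submodules $U$ of $Q$. Then, for some
$m\geq1$, there is a map $g:(P'')^m\to(P')^m$ such that $\Hom(g,Q)$ is injective.
\end{theorem}

\begin{prop}\label{dual}
We have $K=\{d\in V:\form{d}{u}\geq0\mbox{ for all }u\in K\}$. The form gives a
perfect pairing between $V^+$ and $V^-$, under which $K^+$ and $K^-$ are dual cones.
\end{prop}

\pf Let $\CA$ be the finite-dimensional algebra whose modules are the graded
$\Lambda$-modules lying in degrees $0,1,\ldots,h-2$. Let $S_{l,i}$ be its simple
modules, with projective covers $P_{l,i}$ and injective hulls $Q_{l,i}$. These are
taken to be zero when $l$ is out of range. The module $P_{l,i}$ is the quotient of
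$P_i$ by the paths of length greater than $l$, so its socle lies in degree $0$.
Truncating~(\ref{eq:res}) and its dual gives exact sequences
$$0\to P_{l-2,i}\to\bigoplus_jP_{l-1,j}^{A_{ij}}\to P_{l,i}\to S_{l,i}\to0,$$
$$0\to S_{l,i}\to Q_{l,i}\to\bigoplus_jQ_{l+1,j}^{A_{ij}}\to Q_{l+2,i}\to0 .$$
By the first, $\CA$ has global dimension at most $2$ and Euler form
$$\chi(d,v)=\sum_ld_l\cdot(v_l-Av_{l-1}+v_{l-2}).$$
By the second, $\Ext^2_\CA(M,S_{l,i})$ is dual to the degree $l+2$ part of
$\soc_iM$. So $M$ has projective dimension at most $1$ if and only if its socle lies
in degrees $0$ and $1$.

For $u\in H$, define $u^\downarrow$ by $u^\downarrow_l=u_{l+1}$. By
Lemma~\ref{graded}, these are precisely the dimension vectors of the $\CA$-modules
with socle in degree $0$. For $d\in V$ we have
\begin{equation}\label{eq:euler}
\chi(d,u^\downarrow)=-\form{d}{u}.
\end{equation}

Suppose that $d\in H\cap V$ and $u\in H$. Choose $\CA$-modules $M$ and $U$ with
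dimension vectors $d$ and $u^\downarrow$, and with socles in degrees $1$ and $0$
respectively. Then $\Ext^2_\CA(M,U)=0$. Also $\Hom_\CA(M,U)=0$, since $M_0=0$ while
every nonzero submodule of $U$ meets $U_0$. Hence
$\form{d}{u}=\dim\Ext^1_\CA(M,U)\geq0$.

Conversely, let $d$ be an integer point of $V$ pairing nonnegatively with $K$.
By~(\ref{eq:proj}) it pairs nonnegatively with all of $H$. Write $d=[P']-[P'']$ in
the Grothendieck group of $\CA$, with $P',P''$ projective and without a common
summand. Let $Q=\bigoplus_iQ_{0,i}$. Every submodule $U$ of $Q$ has its socle in
degree $0$, so~(\ref{eq:euler}) gives
$$\dim\Hom_\CA(P',U)-\dim\Hom_\CA(P'',U)\leq0 .$$
Let $g:(P'')^m\to(P')^m$ be given by Theorem~\ref{Fei}. The map $\Hom(g,Q)$ is dual
to the degree $0$ part of $g$, which is therefore surjective. As $d_0=0$, it is
bijective. The socle of $P''$ lies in degree $0$, so $g$ is injective. Its cokernel
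has dimension vector $md$ and projective dimension at most $1$, and vanishes in
degree $0$. The socle of the cokernel thus lies in degree $1$, and $md\in H$. Hence
$d\in K$.

The dual of $K$ is a rational polyhedral cone, so it is spanned by its integer
points, and the first assertion follows. The radical of the form on $V$ lies in
$K\cap(-K)=\{0\}$. Since the form vanishes on $V^+$ and on $V^-$, the second
assertion follows too.\epf

\section{The regions of linearity}

We now prove Theorem~\ref{main}, beginning with the simply-laced case. Put
$$\CQ=\{d\in K:\form{d}{d}=0\}.$$
Let $x\in K^+$, $y\in K^-$, and let $F$ be the face of $K^+$ having $x$ in its
relative interior. Since $y$ is nonnegative on $K^+$, we have $\form{x}{y}=0$ if and
only if $y\in F^\perp$. Therefore
\begin{equation}\label{eq:faces}
\CQ=\bigcup_FF\times F^\perp ,
\end{equation}
where $F$ runs over the faces of $K^+$, including $\{0\}$ and $K^+$.

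Define a linear map $\Theta:V\times\R^I\to\R^k\times\R^k$ by letting
$\Theta(d,\lambda)$ be the pair $(c,c')$ for which
$$f_m=\lambda+\sum_{l=m}^{h-1}(\Delta d)_l\qquad(1\leq m\leq h).$$
This map is injective. Indeed $\lambda=f_h$, and if $d_l$ is the last nonzero term
of $d\in V$, then $f_{l+1}-f_{l+2}=-d_l\neq0$.

\begin{lemma}\label{formula}
Let $b\in\B(\lambda)$, and write $d(b)=d+p$ with $d\in H\cap V$ and $p$ the layering
of a projective module. Then $d\in\CQ$ and
$$(\varphi_\kk(\eta_\lambda b),\varphi_{\kk'}(\eta_\lambda b))=\Theta(d,\lambda-p_{h-1}).$$
\end{lemma}

\pf Put $u=d(b)$. By~(\ref{eq:proj}), $\form{d}{d}=\form{u}{u}=0$. Let
$a=\psi_\kk(b)$ and $i\in I_m$. By Theorem~\ref{MG}, the coordinate of
$\varphi_\kk(\eta_\lambda b)$ at the letter $i$ of the $m$th block is
$$f_m(i)=\lambda(i)-a_m(i)-2\sum_{l>m}a_l(i)+\sum_jA_{ij}\sum_{l>m}a_l(j).$$
By Proposition~\ref{strings} we have $a_m(i)=u_{m-1}(i)+u_m(i)$ and, for $j$
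adjacent to $i$,
$$\sum_{l>m}a_l(i)=\sum_{l>m}u_l(i),\qquad\sum_{l>m}a_l(j)=\sum_{l\geq m}u_l(j).$$
Hence $f_m(i)=\lambda(i)+\sum_{l\geq m}(\Delta u)_l(i)$. The same calculation with
$\kk'$ gives this formula for $i\in I_{m+1}$. Finally, $(\Delta u)_l$ equals
$(\Delta d)_l$ for $l<h$, equals $-p_{h-1}$ for $l=h$, and vanishes for $l>h$.\epf

\begin{prop}\label{graph}
The graph of $R$ is $\Theta(\CQ\times\R^I)$.
\end{prop}

\pf Both sets are closed. By~(\ref{eq:extend}), both are stable under positive
scalars and under translation by $\Theta(\{0\}\times\R^I)$. Every element of $\B$
has the form $\eta_\lambda b$, so Lemma~\ref{formula} shows that
$(c,R(c))\in\Theta(\CQ\times\R^I)$ for $c\in\N^k$. This extends to rational $c$ by
translation and scaling, and to all $c$ by continuity.

Conversely, an integer point $d$ of $\CQ$ equals $d(b)$ for some $b$, by
Theorem~\ref{saturated}. By Lemma~\ref{formula}, $\Theta(d,\lambda)$ lies on the
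graph for some $\lambda$, and hence for all $\lambda$. The rational points are dense
in $\CQ$ by~(\ref{eq:faces}), so the same holds for every $d\in\CQ$.\epf

Suppose now that $\g$ is not simply-laced. Then $I$ is the set of orbits of an
automorphism $\sigma$ of a diagram $\Gamma$ of type $A_{2r-1}$, $D_r$ or $E_6$, each
simple root of $\g$ being the sum of the simple roots in an orbit. The Coxeter
numbers agree, and $\sigma$ preserves the two parts of $\Gamma$. We identify $\R^I$
with the space of $\sigma$-invariant vectors for $\Gamma$. The matrix $A$ and the
scalar product for $\Gamma$ then restrict to those for $\g$. We define $V^\pm$ and
$K^\pm$ for $\g$ to be the $\sigma$-invariant parts of those for $\Gamma$, so that
$K^\pm$ is spanned by orbit sums of the earlier spanning vectors. A reduced
expression $\ii$ for $\g$ gives one, $\tilde\ii$, for $\Gamma$, on replacing each
letter by its orbit. We regard $\ii$-parameters as $\tilde\ii$-parameters by
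repeating coordinates.

\begin{lemma}\label{fold}
There is an embedding $\B(\g)\to\B(\Gamma)$ under which $\psi_{\tilde\ii}$ and
$\varphi_{\tilde\ii}$ restrict to $\psi_\ii$ and $\varphi_\ii$. The function $R$ for
$\g$ is the restriction of that for $\Gamma$ to the invariant vectors.
Propositions~\ref{dual} and~\ref{graph} hold for $\g$.
\end{lemma}

\pf By~\cite[\S5]{K96} there is an embedding taking $1$ to $1$, under which $\TF_i$
becomes the product of the operators in the orbit $i$, and $\varepsilon_i$ becomes
any one of the corresponding functions. It restricts to similar embeddings of the
crystals $\B(\lambda)$. It therefore preserves strings and commutes with
$\eta_\lambda$. The formula of Theorem~\ref{MG} for $\tilde\ii$ restricts to that for
$\ii$, so the embedding preserves Lusztig parameters as well. This proves the
assertion about $R$ on $\N^k$, and~(\ref{eq:extend}) extends it to $\R^k$.

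The map $\Theta$ is injective and commutes with $\sigma$. So $\Theta(d,\lambda)$ is
invariant if and only if $(d,\lambda)$ is, which gives Proposition~\ref{graph}. An
invariant vector has the same pairing with $u$ as with the average of $u$ under
$\sigma$, which gives Proposition~\ref{dual}.\epf

\noindent {\bf Proof of Theorem~\ref{main}:}
Part (a) restates Proposition~\ref{graph} and the injectivity of $\Theta$.

Let $\Theta_1$ be the first component of $\Theta$. By Proposition~\ref{graph} it
restricts to a bijection $\CQ\times\R^I\to\R^k$. Put
$$X_F=\Theta_1(F\times F^\perp\times\R^I).$$
As $K^+$ and $K^-$ are dual cones, we have
$$\dim F+\dim F^\perp=\dim V^+=|I_1|+\cdots+|I_{h-2}|=k-n.$$
So $X_F$ is a convex cone of dimension $k$, linearly isomorphic to
$F\times F^\perp\times\R^I$. These cones cover $\R^k$, by~(\ref{eq:faces}). On $X_F$
the function $R$ agrees with the linear map whose graph is
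$$\Theta(\operatorname{span}F\times\operatorname{span}F^\perp\times\R^I).$$
This graph determines $\operatorname{span}F$, and hence
$F=K^+\cap\operatorname{span}F$. Different faces thus give different linear maps.

Let $F\vee F'$ be the smallest face containing $F$ and $F'$. Then
$$X_F\cap X_{F'}=\Theta_1((F\cap F')\times(F\vee F')^\perp\times\R^I).$$
This is a face of both cones, of codimension $\dim(F\vee F')-\dim(F\cap F')$. So the
$X_F$ are the maximal cones of a complete fan. A point lying in two of them has no
neighbourhood on which $R$ is linear, and therefore they are exactly the regions of
linearity. This proves (b). The codimension is $1$ if and only if one of $F,F'$ is a
facet of the other, which proves (c).\epf

\begin{cor}
The walls of $X_F$ correspond to the facets of $F$ and to the faces of $K^+$ having
$F$ as a facet. The region $X_F$ is simplicial if and only if both $F$ and $F^\perp$
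are simplicial. The adjacency graph of the regions is bipartite, and there are at
least $2^{k-n}$ regions.
\end{cor}

\pf The first two assertions are immediate from Theorem~\ref{main}. The parity of
$\dim F$ gives the bipartition. Finally, a pointed polyhedral cone of dimension $r$
has at least $2^r$ faces.\epf

\noindent {\bf Examples} \\
(i) In type $A_2$ we have $d=d_1=(x,y)$ with $x,y\geq0$ and $xy=0$. For $c=(p,q,r)$
and $c'=(p',q',r')$, the equations of Theorem~\ref{main}(a) read
$$p-q'=r'-q=y,\qquad r-q'=p'-q=x .$$
So $q'=\min(p,r)$, and we recover Lusztig's formula.

\smallskip\noindent
(ii) In type $A_n$, the elements of $H_j$ correspond to the nonempty Young diagrams
in a $j\times(n+1-j)$ rectangle. The box $(r,s)$ contributes $1$ to layer $r+s-1$ at
the vertex $j-r+s$, and the full rectangle gives the projective module. These
vectors have entries $0$ and $1$ and first term $e_j$, so each spans an extreme ray.
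Summing $\binom{n+1}{j}-2$ over the odd, or over the even, $j\leq n$, we find that
$K^+$ has $2^n-n-1$ extreme rays and as many facets. For $n=3$ it is the cone over a
square. There are then $1+4+4+1=10$ regions, of which eight are simplicial and form
a cycle.

\smallskip\noindent
(iii) In type $B_2$ the cone $K^+$ has dimension $2$, so there are four regions. For
type $G_2$, let $I_+$ be the orbit of end vertices of $D_4$. The non-projective
modules whose socle is simple and lies at an end vertex have layers of total
dimensions
$$(1,0,0,0),\quad(1,1,0,0),\quad(1,1,1,0),\quad(1,1,2,0),\quad(1,1,2,1).$$
These totals are coordinates on the invariant space $V^+$, and the third vector is
the mean of the second and fourth. So $K^+$ is simplicial and there are sixteen
regions. In both types every region is simplicial.

\section{The Lusztig cones}\label{sec:cones}

Let $\g$ be of any finite type and let $\ii$ be a reduced expression for $w_0$. The
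\emph{Lusztig cone} $C_\ii$ consists of those $a\in\N^k$ such that
\begin{equation}\label{eq:cone}
\sum_{s<r<s'}A_{i_si_r}a_r\geq a_s+a_{s'}
\end{equation}
whenever $s<s'$ are consecutive occurrences of a letter in $\ii$. It is contained in
$Y_\ii$ (see~\cite{CMM}).

\begin{theorem}\label{cones}
For every $\ii$ there is a simplicial region of linearity $X$ of $R$ with
$\varphi_\kk\psi_\ii^{-1}(C_\ii)=X\cap\N^k$.
\end{theorem}

The idea of studying $C_\ii$ through $\eta_\lambda$ is due to Caldero, Marsh and
Morier-Genoud~\cite{CMM}. We combine it with the following facts about rigid
modules. They are contained in~\cite{GLS06,GLS11} and~\cite[\S III.4]{BIRS}, apart
from the identification of the parameters in (b) with Lusztig's, which is the main
result of~\cite{J}. Note that~\cite{GLS11} writes reduced expressions from right to
left.

\begin{theorem}\label{GLS}
(Geiss, Leclerc and Schr\"oer; Buan, Iyama, Reiten and Scott; Jiang) \\
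Let $\g$ be simply-laced. There is a rigid module $L=L_1\oplus\cdots\oplus L_k$,
depending up to isomorphism only on the commutation class of $\ii$, with the
following properties. \\
(a) The $L_r$ are pairwise non-isomorphic, they include the $n$ indecomposable
projective modules, and $\soc L_r=S_{i_r}$. \\
(b) The closure of the orbit of $\bigoplus_rL_r^{m_r}$ is $Z_b$, where the $s$th
coordinate of $\varphi_\ii(b)$ is the sum of the $m_r$ with $r\geq s$ and
$i_r=i_s$. \\
(c) If $L_r$ is not projective, there is an indecomposable module $L_r^*$, not a
summand of $L$, such that $L_r^*\oplus\bigoplus_{s\neq r}L_s$ is rigid and both
$\Ext^1(L_r,L_r^*)$ and $\Ext^1(L_r^*,L_r)$ have dimension $1$. There is an exact
sequence
$$0\to L_r^*\to L_{r^-}\oplus L'\to L_r\to0 .$$
Here $r^-$ is the previous occurrence of the letter $i_r$ (with $L_{r^-}=0$ if there
is none), the map $L_{r^-}\to L_r$ is injective, and $L'$ is a direct sum of modules
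$L_s$ with $i_s$ adjacent to $i_r$.
\end{theorem}

\noindent {\bf Proof of Theorem~\ref{cones}:}
Suppose first that $\g$ is simply-laced. Let $J^\pm$ be the set of $r$ such that
$i_r\in I_\pm$ and $L_r$ is not projective. For $r\in J^\pm$ put
$u_r=d(L_r)\in K^\pm$, and let $E^\pm\subseteq V^\pm$ be the span of these vectors.
By Corollary~\ref{rigid}, the $k-n$ vectors $u_r$ are linearly independent and
pairwise orthogonal. So $E^+$ and $E^-$ are the annihilators of each other under the
pairing of $V^+$ with $V^-$.

Let $r\in J^\pm$ and $u_r^*=d(L_r^*)$. Since $L_{r^-}\to L_r$ is injective, $L_r^*$
embeds in $L'$. Its socle is therefore supported on $I_\mp$. As it is indecomposable
and not projective, we have $u_r^*\in K^\mp$. By Corollary~\ref{rigid}, applied to
$L_r^*\oplus\bigoplus_{s\neq r}L_s$, the vector $u_r^*$ is orthogonal to $u_s$ for
$s\neq r$ and does not lie in $E^\mp$. Hence $\form{u_r}{u_r^*}\neq0$. The same
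corollary, applied to $L_r\oplus L_r^*$, gives $0\leq\form{u_r}{u_r^*}\leq1$. Thus
$$\form{u_s}{u_r^*}=\delta_{rs}.$$

It follows that any $d\in K\cap(E^+\times E^-)$ equals $\sum_r\form{d}{u_r^*}u_r$.
The coefficients are nonnegative by Proposition~\ref{dual}, and they are integers if
$d$ is integral. Now $F=K^+\cap E^+$ is a face of $K^+$, being cut out by the
elements $u_s$, $s\in J^-$, of the dual cone. We have shown that $F$ and
$F^\perp=K^-\cap E^-$ are the simplicial cones spanned by the $u_r$ with $r\in J^+$
and $r\in J^-$ respectively. So $X_F$ is a simplicial region.

Let $b\in\B$, choose $\lambda$ with $b\in\B(\lambda)$, and put
$\bar b=\eta_\lambda b$, so that $b=\eta_{\lambda^*}\bar b$. Write $d(\bar b)=d+p$ as
in Lemma~\ref{formula}. By that lemma, $\varphi_\kk(b)\in X_F$ if and only if
$d\in F\times F^\perp$. By the previous paragraph, this holds if and only if
$d(\bar b)$ is the layering of some $\bigoplus_rL_r^{m_r}$. By Theorems~\ref{quadric}
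and~\ref{GLS}(b), this in turn holds if and only if $t=\varphi_\ii(\bar b)$ satisfies
$t_s\geq t_{s'}$ for all consecutive occurrences $s<s'$ of a letter. Finally, with
$a=\psi_\ii(b)$, Theorem~\ref{MG} gives
$$t_s-t_{s'}=\sum_{s<r<s'}A_{i_si_r}a_r-a_s-a_{s'}.$$
So $\varphi_\kk(b)\in X_F$ if and only if $\psi_\ii(b)\in C_\ii$, as required.

In the other types we apply this to $\tilde\ii$. The automorphism $\sigma$ preserves
the commutation class of $\tilde\ii$, so it permutes the $u_r$. The invariant part
$F^\sigma$ is a face of the cone $K^+$ for $\g$, and by averaging its orthogonal face
is $(F^\perp)^\sigma$. Both are simplicial, being spanned by orbit sums of the $u_r$.
So $X_{F^\sigma}$, which is the invariant part of $X_F$, is a simplicial region for
$\g$. On invariant vectors the inequalities~(\ref{eq:cone}) for $\tilde\ii$ are those
for $\ii$, and the result follows from Lemma~\ref{fold}.\epf

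\noindent {\bf Remark:} In types $B_2$ and $G_2$ there are two reduced expressions
for $w_0$, but four and sixteen simplicial regions respectively. So outside type $A$
the Lusztig cones need not account for all the simplicial regions.

\begin{thebibliography}{99}

\bibitem{BHT} E.~Babson, B.~Huisgen-Zimmermann and R.~Thomas.
Generic representation theory for quivers with relations.
{\em J. Algebra}, {\bf 322} (2009), 1877--1918.

\bibitem{BDKT} P.~Baumann, T.~Dunlap, J.~Kamnitzer and P.~Tingley.
Rank 2 affine MV polytopes.
{\em Represent. Theory}, {\bf 17} (2013), 442--468.

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky.
Parametrizations of canonical bases and totally positive matrices.
{\em Adv. Math.}, {\bf 122} (1996), 49--149.

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky.
Tensor product multiplicities, canonical bases and totally positive varieties.
{\em Invent. Math.}, {\bf 143} (2001), 77--128.

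\bibitem{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King.
Periodic algebras which are almost Koszul.
{\em Algebr. Represent. Theory}, {\bf 5} (2002), 331--367.

\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott.
Cluster structures for 2-Calabi--Yau categories and unipotent groups.
{\em Compos. Math.}, {\bf 145} (2009), 1035--1079.

\bibitem{CMM} P.~Caldero, B.~Marsh and S.~Morier-Genoud.
Realisation of Lusztig cones.
{\em Represent. Theory}, {\bf 8} (2004), 458--478.

\bibitem{C} R.~W.~Carter.
Canonical bases, reduced words, and Lusztig's piecewise-linear function.
In {\em Algebraic Groups and Lie Groups}, Cambridge Univ. Press, 1997, 61--79.

\bibitem{CM} R.~W.~Carter and B.~Marsh.
Regions of linearity, Lusztig cones and canonical basis elements for the quantized
enveloping algebra of type $A_4$.
{\em J. Algebra}, {\bf 234} (2000), 545--603.

\bibitem{CB} W.~Crawley-Boevey.
On the exceptional fibres of Kleinian singularities.
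{\em Amer. J. Math.}, {\bf 122} (2000), 1027--1037.

\bibitem{F} J.~Fei.
Tropical $F$-polynomials and general presentations.
{\em J. London Math. Soc.}, {\bf 107} (2023), 2079--2120; {\tt arXiv:1911.10513}.

\bibitem{GLS06} C.~Geiss, B.~Leclerc and J.~Schr\"oer.
Rigid modules over preprojective algebras.
{\em Invent. Math.}, {\bf 165} (2006), 589--632.

\bibitem{GLS11} C.~Geiss, B.~Leclerc and J.~Schr\"oer.
Kac--Moody groups and cluster algebras.
{\em Adv. Math.}, {\bf 228} (2011), 329--433.

\bibitem{GKS} V.~Genz, G.~Koshevoy and B.~Schumann.
Combinatorics of canonical bases revisited: Type A. {\tt arXiv:1611.03465}.

\bibitem{J} Y.~Jiang.
Parametrizations of canonical bases and irreducible components of nilpotent
varieties. {\em Int. Math. Res. Not.} (2014); {\tt arXiv:1110.2937}.

\bibitem{Ka} Y.~Kanakubo.
A conjecture on monomial realizations and polyhedral realizations for crystal bases.
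{\tt arXiv:2503.06417}.

\bibitem{K91} M.~Kashiwara.
On crystal bases of the $q$-analogue of universal enveloping algebras.
{\em Duke Math. J.}, {\bf 63} (1991), 465--516.

\bibitem{K93} M.~Kashiwara.
The crystal base and Littelmann's refined Demazure character formula.
{\em Duke Math. J.}, {\bf 71} (1993), 839--858.

\bibitem{K96} M.~Kashiwara.
Similarity of crystal bases.
{\em Contemp. Math.}, {\bf 194} (1996), 177--186.

\bibitem{KS} M.~Kashiwara and Y.~Saito.
Geometric construction of crystal bases.
{\em Duke Math. J.}, {\bf 89} (1997), 9--36.

\bibitem{Li} P.~Littelmann.
Cones, crystals, and patterns.
{\em Transform. Groups}, {\bf 3} (1998), 145--179.

\bibitem{L90} G.~Lusztig.
Canonical bases arising from quantized enveloping algebras.
{\em J. Amer. Math. Soc.}, {\bf 3} (1990), 447--498.

\bibitem{L91} G.~Lusztig.
Quivers, perverse sheaves, and quantized enveloping algebras.
{\em J. Amer. Math. Soc.}, {\bf 4} (1991), 365--421.

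\bibitem{L93} G.~Lusztig.
Tight monomials in quantized enveloping algebras.
{\em Israel Math. Conf. Proc.}, {\bf 7} (1993), 117--132.

\bibitem{M} B.~Marsh.
Rectangle diagrams for the Lusztig cones of quantized enveloping algebras of type $A$.
{\tt arXiv:math/0008040}.

\bibitem{MR} B.~Marsh and M.~Reineke.
Canonical basis linearity regions arising from quiver representations.
{\tt arXiv:math/0209188}.

\bibitem{Mo} J.-J.~Moreau.
D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement
polaires. {\em C. R. Acad. Sci. Paris}, {\bf 255} (1962), 238--240.

\bibitem{MG} S.~Morier-Genoud.
Geometric lifting of the canonical basis and semitoric degenerations of Richardson
varieties. {\em Trans. Amer. Math. Soc.}, {\bf 360} (2008), 215--235.

\bibitem{N} H.~Nakajima.
$t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$.
{\tt arXiv:math/0204184}.

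\bibitem{NZ} T.~Nakashima and A.~Zelevinsky.
Polyhedral realizations of crystal bases for quantized Kac--Moody algebras.
{\em Adv. Math.}, {\bf 131} (1997), 253--278.

\bibitem{Z} S.~Zelikson.
On crystal operators in Lusztig's parametrizations and string cone defining
inequalities. {\tt arXiv:1203.3700}.

\end{thebibliography}
\end{document}
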